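\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\cH{\mathcal H}
\def\cN{\mathcal N}
\def\ep{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Capa}{Cap}

\begin{document}

\title{A logarithmic correction to exponential decay for excursion clusters of the three-dimensional monochromatic random wave}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be the monochromatic random wave on $\R^3$, the centered Gaussian field with covariance $\sin|x|/|x|$. We show that the probability that $\{X>u\}$ connects the unit ball to distance $R$ does not decay exponentially at any level $u$. At every level above the annulus-crossing threshold, which is finite, minus its logarithm has exact order $R/\log R$. A segment of length $R$ has capacity at least $R/\pi$, so the prediction that this capacity governs subcritical connections fails for this field. We also prove that the least capacity of a path between two points at distance $R$ has order $R/\log R$. The main step is the construction of a solution of the Helmholtz equation which has small energy and stays above $1$ along a long path. It is built from three families of beams that follow multiscale helices.
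\end{abstract}

\section{Introduction}

Let $X=\{X(x),\,x\in\R^3\}$ be the smooth centered stationary Gaussian field with covariance
\begin{equation}\label{eq:K}
K(x)=\E\{X(0)X(x)\}=\frac{\sin|x|}{|x|}.
\end{equation}
This is Berry's model \cite{Berry} for high-energy eigenfunctions, and its sample functions solve $\Delta X+X=0$. Let $\theta_u(R)$ be the probability that the excursion set $A_u=\{x:X(x)>u\}$ contains a path from the unit ball to distance $R$. A basic problem in the percolation theory of Gaussian fields is to find the rate at which such probabilities decay at subcritical levels.

For positive, rapidly decaying covariances, and under mild further assumptions, the decay is exponential \cite{MV,Severo}. Strong correlations can slow it down. For the Gaussian free field on $\Z^3$, Goswami, Rodriguez and Severo \cite{GRS} found the rate $R/\log R$, sharpening bounds of Popov and R\'ath \cite{PR}. Muirhead and Severo \cite{MS} extended this to a large class of smooth isotropic fields with regularly varying covariance. These results share the form
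\begin{equation}\label{eq:heuristic}
-\log\theta_u(R)\asymp \Capa([0,R]),
\end{equation}
where the right side is the capacity of a segment of length $R$ for the kernel $K$, defined in \eqref{eq:cap} below. In the regime where two points are fixed and $u\to\infty$, Adler, Moldavskaya and Samorodnitsky \cite{AMS} showed that the connection probability is governed by the least capacity of a path joining the points. They noted that this nonconvex optimization problem is unsolved in general in dimension greater than one.

Much less is known when the covariance oscillates and decays slowly. Muirhead and Severo expect \eqref{eq:heuristic} to hold in general. In \cite[Section 1.2]{MS} they pose it as a question for planar isotropic fields, and they predict exponential decay whenever $\int_0^\infty K(r)\,dr$ converges, even conditionally. This agrees with the argument of Bogomolny and Schmit \cite{BS} that oscillation makes the long-range correlations of random waves irrelevant for percolation. Among monochromatic waves, dimension three is the borderline case: the integral of \eqref{eq:K} along a ray converges, while that of its absolute value diverges logarithmically. Muirhead \cite{Muirhead} proved that this field has a nontrivial phase transition. To our knowledge, the order of $-\log\theta_u(R)$ was not known at any subcritical level.

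In this paper we determine that order. Theorem \ref{thm:main} shows that
\[
-\log\theta_u(R)\asymp \frac{R}{\log R}
\]
for every $u$ above the annulus-crossing threshold $u_*<\infty$, and that the decay is slower than exponential at every level. Since $\Capa([0,R])\ge R/\pi$, the relation \eqref{eq:heuristic} is false for this field. Theorem \ref{thm:cap} gives the reason: in the variational problem of \cite{AMS}, the best path is cheaper than the straight one by a factor of order at least $\log R$. The planar case is not considered here.

Section \ref{sec:notation} fixes the notation, Section \ref{sec:main} states the results, and Section \ref{sec:outline} explains the ideas and their origins. Sections \ref{sec:beam} and \ref{sec:ribbon} contain the deterministic construction, and Section \ref{sec:cross} the probabilistic estimates. The main results are proved in Section \ref{sec:proof}.

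\section{Notations and definitions}\label{sec:notation}

We write $B(x,r)$ for the open ball with center $x$ and radius $r$, and $e_1,e_2,e_3$ for the standard basis of $\R^3$. Set
\begin{align*}
\theta_u(R)&=\P\{A_u\text{ contains a path from }B(0,1)\text{ to }\partial B(0,R)\},\\
p_u(L)&=\P\{A_u\text{ contains a path from }B(0,L)\text{ to }\partial B(0,2L)\}.
\end{align*}
The \emph{annulus-crossing threshold} is
\[
u_*=\inf\Big\{u\ge0:\ \liminf_{L\to\infty}p_u(L)=0\Big\}.
\]
A threshold of the same kind delimits the subcritical regime in the general theorem of \cite{MS}. For $u>u_*$, all components of $A_u$ are almost surely bounded.

Let $\varsigma$ be the uniform probability measure on the unit sphere $\mathbb S^2$, so that $K(x)=\int e^{i\xi\cdot x}\varsigma(d\xi)$. For a complex function $g\in L^2(\varsigma)$, put
\[
\mathcal Eg(x)=\int_{\mathbb S^2}g(\xi)e^{i\xi\cdot x}\,\varsigma(d\xi).
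\]
The Cameron--Martin space $\cH$ of $X$ consists of the functions $\mathcal Eg$ with $g(-\xi)=\overline{g(\xi)}$, normed by $\|g\|_{L^2(\varsigma)}$. Hence, for every $g\in L^2(\varsigma)$,
\begin{equation}\label{eq:CMnorm}
\operatorname{Re}\mathcal Eg\in\cH,\qquad \|\operatorname{Re}\mathcal Eg\|_\cH\le\|g\|_{L^2(\varsigma)}.
\end{equation}
The \emph{capacity} of a compact set $D\subset\R^3$ is
\begin{equation}\label{eq:cap}
\Capa(D)=\inf\{\|h\|_\cH^2:\ h\in\cH,\ h\ge1\text{ on }D\}.
\end{equation}
Let $\mathcal C(R)$ be the infimum of the capacities of all paths whose endpoints are at distance $R$.

The letters $c,C$ denote positive constants that may change from line to line. Dependence on the level $u$ is shown by a subscript. The Bessel function of order $k$ is denoted by $J_k$.

\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:main}
We have $u_*<\infty$. There are absolute constants $c,C>0$ such that
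\begin{align}
\limsup_{R\to\infty}\ \frac{\log R}{R}\,\log\frac1{\theta_u(R)}&\le C(u+u_*)^2\qquad\text{for all }u\ge0,\label{eq:lower}\\
\liminf_{R\to\infty}\ \frac{\log R}{R}\,\log\frac1{\theta_u(R)}&\ge c\,(u-u_*)^2\qquad\text{for all }u>u_*.\label{eq:upper}
\end{align}
In particular, $\theta_u(R)$ does not decay exponentially at any level.
\end{theorem}

Since $A_u\subset\{X\ge u\}\subset A_{u-\ep}$, the same bounds hold for closed excursion sets. One expects $u_*$ to equal the critical level for the existence of an unbounded component. We do not prove this, and \eqref{eq:lower} does not depend on it.

The next result compares the optimal path with the straight one.

\begin{theorem}\label{thm:cap}
A segment of length $R$ has capacity at least $R/\pi$. On the other hand, for all large $R$,
\[
c\,\frac{R}{\log R}\le\mathcal C(R)\le C\,\frac{R}{\log R}.
\]
\end{theorem}

By \cite[Theorem 3.1(ii)]{AMS}, two fixed points at distance $R$ are joined in $A_u$ with probability $\exp\{-(\mathcal C(R)/2+o(1))u^2\}$ as $u\to\infty$. Theorem \ref{thm:cap} thus gives the order of that rate as well.

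Theorem \ref{thm:main} also determines the size of the largest cluster in a ball. Exponential decay would have made it $O(\log R)$.

\begin{corollary}\label{cor:diam}
Let $u>u_*$, and let $D_u(R)$ be the supremum of the diameters of the components of $A_u\cap B(0,R)$. Then
\[
\P\Big\{c_u\le\frac{D_u(R)}{\log R\,\log\log R}\le C_u\Big\}\to1\qquad\text{as }R\to\infty.
\]
\end{corollary}

\section{Outline of the proofs}\label{sec:outline}

As in \cite{GRS,MS}, we bound $\theta_u(R)$ from below by a Cameron--Martin shift that makes a long thin set supercritical. The difficulty is to find $h\in\cH$ with $\|h\|_\cH^2\le CR/\log R$ and $h\ge1$ along a path of diameter $R$. There are two obstacles.

First, a wave of modulus one along a straight segment has squared norm at least proportional to its length. To avoid this we let the wave follow a curve that winds as a helix at each of about $\log R$ scales. At each scale there is a wave, of squared norm $O(R)$, that resonates with the helix and is close to $e^{ie\cdot x}$ near the curve, where $e$ is the direction of travel. These waves are orthogonal, so averaging them gains a factor $\log R$. We call the average a \emph{beam}. The mechanism is the one behind the failure of the endpoint Strichartz estimate in two dimensions, which Montgomery-Smith \cite{MontSmith} proved using a Brownian path; see also Tao \cite{Tao}. We need control at every point of space, and for this we use a deterministic lacunary curve.

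Second, the real part of a beam changes sign every half wavelength. We therefore combine three beams whose directions satisfy $e_++e_-=e_1$. A main beam in direction $e_1$ makes its crest planes positive. Where two weaker beams in directions $e_-$ and $e_+$ are both present, they form a positive bridge from one crest to the next. A path may move freely within a crest, so the bridges need not touch each other. This freedom lets us line them up along beams of total length $O(R)$. The arrangement resembles the Venetian blind constructions of geometric measure theory \cite{Falconer}.

The upper bound uses only $|K(x)|\le1/|x|$. Muirhead \cite{Muirhead} obtained a decoupling inequality for two sets by applying a Gaussian covariance formula to crossing thresholds, which are Lipschitz in the supremum norm. We apply the same idea to an exponential moment involving many sets. The rest is a renormalization with sprinkling, in the manner of \cite{RS,PR}.

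\section{Estimation of a single beam}\label{sec:beam}

\subsection{Wave packets}

Fix a unit vector $e$. Write points as $te+y$ with $y\in e^\perp$, and identify $e^\perp$ isometrically with $\R^2=\mathbb C$. Put
\[
\delta=\frac1{100},\qquad \chi_0=\frac1{(2\pi J_1(1))^{2}},\qquad C_0=2\pi\chi_0,
\]
and fix $\kappa\in(0,1/10)$ with $20C_0\kappa\le\delta/2$. Let $\chi:\R^2\to[0,\chi_0]$ be smooth and radial, supported in $\{||\eta|-1|\le\kappa\}$, and equal to $\chi_0$ on the unit circle. For $\sigma\ge10$ define
\[
\omega_\sigma(\eta)=\sigma^2-\sigma\sqrt{\sigma^2-|\eta|^2},\qquad
\psi_\sigma(\tau,z)=\int_{\R^2}\chi(\eta)e^{i(\eta\cdot z-\tau\omega_\sigma(\eta))}\,d\eta .
\]
We allow $\sigma=\infty$, with $\omega_\infty(\eta)=|\eta|^2/2$. For finite $\sigma$ set $\Psi_\sigma(te+y)=\psi_\sigma(t/\sigma^2,y/\sigma)$. Then
\begin{equation}\label{eq:Psi}
\Psi_\sigma(x)=\int\chi(\eta)e^{i(\xi_\sigma(\eta)-e)\cdot x}\,d\eta,\qquad
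\xi_\sigma(\eta)=\sqrt{1-|\eta|^2/\sigma^2}\;e+\eta/\sigma\in\mathbb S^2 .
\end{equation}

\begin{lemma}\label{lem:packet}
The following bounds hold uniformly for all sufficiently large $\sigma\le\infty$.
\begin{itemize}
\item[(a)] If $||z|-|\tau||\ge2\kappa|\tau|$, then $|\psi_\sigma(\tau,z)|\le C(1+|\tau|+|z|)^{-4}$.
\item[(b)] If $|\tau|\ge1$, then $|\psi_\sigma(\tau,z)|\le C_0|\tau|^{-1}+C\tau^{-2}$.
\end{itemize}
In particular, $|\psi_\sigma(\tau,z)|\le C(1+|\tau|+|z|)^{-1}$ for all $(\tau,z)$.
\end{lemma}

\begin{proof}
For large $\sigma$ we have $||\nabla\omega_\sigma|-1|\le3\kappa/2$ on the support of $\chi$. Under the hypothesis of (a), the gradient of the phase therefore satisfies
\[
|z-\tau\nabla\omega_\sigma|\ge\tfrac14\big||z|-|\tau|\big|\ge c(|\tau|+|z|).
\]
Four integrations by parts give (a).

For (b) we may assume $|z|\le2|\tau|$, by (a). On $\{|\eta|\le4\}$, the phase $\eta\cdot z/\tau-\omega_\sigma(\eta)$ depends smoothly on the parameters $(z/\tau,\sigma^{-2})$, which range over a compact set. Since $\nabla^2\omega_\sigma\succeq I$, it has a unique critical point $\eta_c$, which is nondegenerate. The stationary phase formula with parameters \cite[Section 7.7]{Hormander} gives
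\[
|\psi_\sigma(\tau,z)|=\frac{2\pi\chi(\eta_c)}{|\tau|\sqrt{\det\nabla^2\omega_\sigma(\eta_c)}}+O(\tau^{-2})
\]
uniformly, and (b) follows. The last assertion follows from (a), (b) and $|\psi_\sigma|\le\int\chi$.
\end{proof}

The integral of $\psi_\infty$ along the line $z=0$ is zero, because $\chi$ vanishes near the origin. Along a suitable helix it is not.

\begin{lemma}\label{lem:helix}
For every $\zeta\in\mathbb C$ with $|\zeta|=1$,
\[
\int_\R\psi_\infty\big(-\tau,\ \zeta(1-e^{i\tau/2})\big)\,d\tau=1 .
\]
\end{lemma}

\begin{proof}
In polar coordinates,
\[
\psi_\infty(-\tau,z)=2\pi\int_0^\infty\chi(\rho)J_0(\rho|z|)e^{i\tau\rho^2/2}\rho\,d\rho .
\]
Neumann's addition formula \cite[Section 11.2]{Watson} states that $J_0(\rho|1-e^{i\alpha}|)=\sum_{k\in\Z}J_k(\rho)^2e^{ik\alpha}$. Put $v=\rho^2/2$ and $b_k(v)=\chi(\rho)J_k(\rho)^2$. The integrand in the lemma is then
\[
2\pi\sum_{k\in\Z}\int b_k(v)e^{i\tau(v+k/2)}\,dv .
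\]
The functions $b_k$ are supported in $(0,1)$ and $\sum_k\|b_k\|_{C^2}<\infty$. We may thus integrate term by term, and Fourier inversion gives
\[
4\pi^2\sum_kb_k(-k/2)=4\pi^2b_{-1}(1/2)=4\pi^2\chi_0J_1(1)^2=1.\qedhere
\]
\end{proof}

\subsection{Beams along multiscale helices}

Let $\Lambda\ge2$ be a constant, to be fixed in Proposition \ref{prop:beam}. For a large length $L$ put
\[
\sigma_j=\Lambda^{j-1}L^{1/3},\qquad 1\le j\le q,
\]
where $q$ is the largest integer with $\sigma_q\le L^{2/5}$. Thus $q\asymp\log L$. Define
\[
\gamma(t)=\gamma_{e,L}(t)=\sum_{j=1}^q\sigma_j\exp\Big(\frac{it}{2\sigma_j^2}\Big)\in e^\perp .
\]
Summing geometric series gives
\begin{equation}\label{eq:gamma}
|\gamma|\le2L^{2/5},\qquad|\gamma'|\le L^{-1/3},\qquad
|\gamma(t)-\gamma(t')|\le\sum_j\min\Big(2\sigma_j,\frac{|t-t'|}{2\sigma_j}\Big)\le4|t-t'|^{1/2}.
\end{equation}

Fix a smooth function $\varphi:\R\to[0,1]$ that equals $1$ on $[-1,3]$ and vanishes outside $[-2,4]$. Let $p\in\R^3$ and $t_0\in\R$. The \emph{beam} $(e,L,p,t_0)$ has \emph{base point} $p$ and \emph{axis}
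\[
\Gamma(t)=p+te+\gamma(t_0+t).
\]
Let $\nu_j$ be the image under $\Gamma$ of the measure $\sigma_j^{-2}\varphi(t/L)\,dt$. It has mass at most $6L/\sigma_j^2$ and is supported in $B(p,5L)$. Define
\[
a_j(x)=\int\Psi_{\sigma_j}(x-x')\,\nu_j(dx'),\qquad
a_j^*(x)=\int|\Psi_{\sigma_j}(x-x')|\,\nu_j(dx'),\qquad
a=\frac1q\sum_{j=1}^qa_j .
\]
We call $a$ the \emph{envelope} of the beam.

\begin{proposition}\label{prop:beam}
There is a choice of $\Lambda$ such that the following hold for all large $L$, uniformly in $e,p,t_0$, $j$ and $x\in\R^3$.
\begin{itemize}
\item[(i)] $a_j^*(x)\le C$.
\item[(ii)] $\dist(a(x),[0,1])\le2\delta$, the distance being taken in $\mathbb C$.
\item[(iii)] If $|x-\Gamma(t')|\le10L^{1/4}$ for some $t'\in[0,2L]$, then $|a(x)-1|\le\delta$.
\item[(iv)] If $|x-p|\ge10L$, then $a_j^*(x)\le CL/|x-p|$.
\item[(v)] Let $n\perp e$ be a unit vector and $s=|n\cdot(x-p)|$. If $s\ge L/10+4L^{-1/3}|x-p|$, then $a_j^*(x)\le L/s^2$.
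\end{itemize}
\end{proposition}

\begin{proof}
Write $x=\Gamma(t)+y$ with $y\in e^\perp$; this representation is unique. Put $z=y/\sigma_j$. A change of variable gives
\begin{equation}\label{eq:aj}
a_j(x)=\int_\R\varphi\Big(\frac{t+\sigma_j^2\tau}{L}\Big)\,\psi_{\sigma_j}\big(-\tau,\ z-\beta(\tau)\big)\,d\tau,
\end{equation}
where
\[
\beta(\tau)=\frac{\gamma(t_0+t+\sigma_j^2\tau)-\gamma(t_0+t)}{\sigma_j},\qquad|\beta(\tau)|\le4|\tau|^{1/2}.
\]
The same formula with $|\psi_{\sigma_j}|$ gives $a_j^*(x)$.

\smallskip
\textbf{Step 1: far from the axis.} The constants in this step do not depend on $\Lambda$. Let
\[
I_z=\big\{\tau:\ \big||z-\beta(\tau)|-|\tau|\big|<2\kappa|\tau|\big\}.
\]
We have $1+|\tau|+|z|\le C(1+|\tau|+|z-\beta(\tau)|)$. By Lemma \ref{lem:packet}(a), the integrand in \eqref{eq:aj} has modulus at most $C(1+|\tau|+|z|)^{-4}$ outside $I_z$. Since $4|\tau|^{1/2}\le\kappa|\tau|+4/\kappa$, every $\tau\in I_z$ satisfies
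\begin{equation}\label{eq:Iz}
\big||z|-|\tau|\big|\le3\kappa|\tau|+4/\kappa .
\end{equation}
If $|z|\ge4/\kappa^2$, it follows that on $I_z$
\[
\frac{1-\kappa}{1+3\kappa}\,|z|\le|\tau|\le\frac{1+\kappa}{1-3\kappa}\,|z|,
\]
and hence $\int_{I_z}|\tau|^{-1}d\tau\le20\kappa$. Lemma \ref{lem:packet}(b) now gives $a_j^*(x)\le20C_0\kappa+C/|z|$. By the choice of $\kappa$, there is a constant $z_1>1$ such that
\begin{equation}\label{eq:far}
a_j^*(x)\le\delta\qquad\text{if }|z|\ge z_1 .
\end{equation}
If $|z|\le z_1$, then \eqref{eq:Iz} confines $I_z$ to a fixed bounded interval, so
\begin{equation}\label{eq:dom}
|\psi_\sigma(-\tau,z-\beta(\tau))|\le C(1+|\tau|)^{-4}.
\end{equation}
This holds for all large $\sigma\le\infty$ and for any function $\beta$ with $|\beta(\tau)|\le4|\tau|^{1/2}$. The bounds \eqref{eq:far} and \eqref{eq:dom} prove (i).

\smallskip
\textbf{Step 2: near the axis.} Put $\zeta=\exp(i(t_0+t)/(2\sigma_j^2))$. Separating the $j$th term of $\gamma$ from the others, we find
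\[
|\beta(\tau)-\zeta(e^{i\tau/2}-1)|\le\sum_{k<j}\frac{2\sigma_k}{\sigma_j}+\sum_{k>j}\frac{|\tau|\sigma_j}{2\sigma_k}\le\frac{4+|\tau|}{\Lambda}.
\]
We compare \eqref{eq:aj} with $\varphi(t/L)$ times the integral in Lemma \ref{lem:helix}. By \eqref{eq:dom}, there is a constant $\tau_0$ such that the range $|\tau|>\tau_0$ contributes at most $\delta/4$ to each, provided $|z|\le z_1$. On $[-\tau_0,\tau_0]$, the difference of the two integrands tends to zero uniformly as $z\to0$, $\Lambda\to\infty$ and $L\to\infty$. Indeed, $\psi_\sigma\to\psi_\infty$ locally uniformly, $\sigma_j\ge L^{1/3}$, and $\sigma_j^2/L\le L^{-1/5}$. We can therefore fix $\Lambda$ and $z_0\in(0,1)$ such that, for large $L$,
\begin{equation}\label{eq:near}
|a_j(x)-\varphi(t/L)|\le\delta\qquad\text{if }|z|\le z_0 .
\end{equation}

For a given $x$, at most $1+\log_2(z_1/z_0)$ indices $j$ satisfy $z_0<|y|/\sigma_j<z_1$. For all other $j$, the value $a_j(x)$ is within $\delta$ of $[0,1]$, by \eqref{eq:far} and \eqref{eq:near}. By convexity and (i), $\dist(a(x),[0,1])\le\delta+C/q$. This proves (ii).

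In the situation of (iii) we have $|t-t'|\le10L^{1/4}$, so $\varphi(t/L)=1$. Also $|y|\le20L^{1/4}\le z_0\sigma_1$. Thus \eqref{eq:near} applies to every $j$, which proves (iii).

\smallskip
\textbf{Step 3: the tails.} The last assertion of Lemma \ref{lem:packet} gives $|\Psi_\sigma(x)|\le C\sigma^2/|x|$. Together with the mass and support of $\nu_j$, this yields (iv).

For (v), let $x'$ be in the support of $\nu_j$, and write $x-x'=\sigma_j^2\tau'e+\sigma_jz'$ with $z'\in e^\perp$. For large $L$,
\[
\sigma_j|z'|\ge s-2L^{2/5}\ge\tfrac34s,\qquad
\sigma_j|\tau'|\le L^{-1/3}(|x-p|+4L)\le\tfrac14s .
\]
Lemma \ref{lem:packet}(a) applies and gives $a_j^*(x)\le CL\sigma_j^{-2}(\sigma_j/s)^4$. This is at most $L/s^2$, since $\sigma_j/s\le10L^{-3/5}$.
\end{proof}

\section{Construction of a wave that is positive on a long ribbon}\label{sec:ribbon}

Let $N$ be a large integer, and put
\[
w=N^4,\qquad H=w^4,\qquad R=H^4=N^{64}.
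\]
In this section $o(\cdot)$ refers to $N\to\infty$ and is uniform in all other variables. Our goal is the following statement.

\begin{proposition}\label{prop:ribbon}
For all large $N$ there are a function $h\in\cH$, a polygonal path $P=(P_1,P_2):[0,1]\to\R^2$ and a $1$-Lipschitz function $Z:\R\to\R$ with the following properties. We have
\[
\|h\|_\cH^2\le CR/\log R,\qquad P_1(1)-P_1(0)\ge R/3.
\]
The image of the map
\[
\Theta(s,v)=\big(P_1(s),\,P_2(s),\,Z(P_1(s))+v\big),\qquad(s,v)\in[0,1]\times[-N,N],
\]
lies in $B(0,R)$, and $h\ge1$ on this image.
\end{proposition}

\subsection{Three families of beams}

Let
\[
e_\pm=\big(\tfrac12,\pm\tfrac{\sqrt3}2,0\big),\qquad n_\pm=\big(\tfrac{\sqrt3}2,\mp\tfrac12,0\big).
\]
Then $e_++e_-=e_1$, $n_\pm\perp e_\pm$, and $n_\pm\cdot e_1=n_+\cdot e_-=\sqrt3/2$. Write $\gamma_0=\gamma_{e_1,R}$, $\gamma_-=\gamma_{e_-,H}$ and $\gamma_+=\gamma_{e_+,w}$. We use the following beams.
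\begin{itemize}
\item Family $0$ consists of the single beam $(e_1,R,0,0)$.
\item Family $-$ consists of the beams $(e_-,H,p_m,2mH)$ for integers $0\le m<R/H$, where
\[
p_m=mHe_1+\gamma_0(mH).
\]
\item Family $+$ consists of the beams $(e_+,w,p'_\ell,2\ell w)$ for integers $0\le\ell<R/w$. With $m=\lfloor\ell w/H\rfloor$, which we call the \emph{block} of $\ell$, the base point is
\[
p'_\ell=mHe_1+2(\ell w-mH)e_-+\gamma_0(\ell w)+\gamma_-(2\ell w).
\]
\end{itemize}
Let $W_0,W_-,W_+$ be the sums of the envelopes over the three families. Put
\[
G(r)=re_1+\gamma_0(r)+\gamma_-(2r)+\gamma_+(2r),\qquad r\in\R.
\]
For $0\le r<R$, with $\ell=\lfloor r/w\rfloor$ and $m=\lfloor r/H\rfloor$, put
\[
Q(r)=G(r)+\sqrt3\,\big(2(r-\ell w)-(r-mH)\big)e_2 .
\]
The map $Q$ has jumps, all parallel to $e_2$. Each point $Q(r)$ is close to an axis in every family. Indeed, let $\Gamma^0$, $\Gamma^-_m$ and $\Gamma^+_\ell$ denote the axes. Direct substitution and \eqref{eq:gamma} give
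\begin{equation}\label{eq:close}
\begin{aligned}
|Q(r)-\Gamma^+_\ell(2(r-\ell w))|&\le wR^{-1/3}+2wH^{-1/3}\le1,\\
|Q(r)-\Gamma^-_m(2(r-mH))|&\le HR^{-1/3}+2w^{2/5}+2\sqrt3\,w\le4w,\\
|Q(r)-\Gamma^0(r)|&\le2H^{2/5}+2w^{2/5}+\sqrt3\,(H+2w)\le2H .
\end{aligned}
\end{equation}
Let $\cN=\bigcup_mB(p_m,20H)$. This set contains every ball $B(Q(r),10H)$. It also contains the supports of the measures $\nu_j$ of all beams in the families $\pm$.

The next lemma says that beams of the same family hardly interfere.

\begin{lemma}\label{lem:sep}
Fix one of the families $\pm$ and a point $x\in\cN$. After removing one beam from the family, depending on $x$ but not on $j$, the sum of $a_j^*(x)$ over the remaining beams is $o(1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:gamma}, if $\ell$ and $\ell'$ both belong to block $m$, then
\begin{gather*}
p_m-p_{m'}=(m-m')H(e_1+o(1)),\qquad p'_\ell-p'_{\ell'}=2(\ell-\ell')w(e_-+o(1)),\\
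p'_\ell=p_m+2(\ell w-mH)e_-+o(H).
\end{gather*}
So $n_\pm\cdot p_m$ increases in steps of $(\sqrt3/2+o(1))H$. Within a block, $n_+\cdot p'_\ell$ increases in steps of $(\sqrt3+o(1))w$, and $|p'_\ell-p_m|\le3H$. Projecting on $n_-$ shows that base points $p'_\ell$ from different blocks are at distance at least $H/2$.

Let $(L,n)=(H,n_-)$ or $(w,n_+)$, according to the family. The facts above have two consequences. First, any interval of length $L$ contains $n\cdot p$ for at most $C$ base points $p$ of the family. Second, if we put $D=|x-p|$ and $s=|n\cdot(x-p)|$, then
\begin{equation}\label{eq:Ds}
D\le C(H+s).
\end{equation}
To see this, let $x\in B(p_{m'},20H)$ and $|p-p_m|\le3H$. Then $D\le2H|m-m'|+23H$, while $s\ge H|m-m'|/2-23H$.

Call a beam \emph{active} if $s<L/10+4L^{-1/3}D$. By Proposition \ref{prop:beam}(v), the inactive beams contribute at most $\sum L/s^2\le C/L$. By \eqref{eq:Ds}, every active beam has $D\le CH$.

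In family $-$, an active beam therefore has $s\le H/5$, and there is at most one such beam.

In family $+$, consider first the active beams with $D\le w^{7/6}$. They have $s\le w/5$ and lie in a single block, so there is at most one. Next let $w^{7/6}\le D_0\le CH$. There are at most $C(1+D_0w^{-4/3})$ active beams with $D_0\le D\le2D_0$. By Proposition \ref{prop:beam}(iv), each contributes at most $Cw/D_0$, so together they contribute at most $Cw^{-1/6}$. Summing over $O(\log w)$ dyadic values of $D_0$ gives $o(1)$.
\end{proof}

Proposition \ref{prop:beam}(ii) and (iii), Lemma \ref{lem:sep} and \eqref{eq:close} now imply, for all $0\le r<R$,
\begin{align}
\dist(W_\pm,[0,1])&\le3\delta&&\text{on }\cN,\label{eq:W1}\\
|W_0-1|&\le\delta&&\text{on }B(Q(r),8H),\label{eq:W2}\\
|W_\pm-1|&\le2\delta&&\text{on }B(Q(r),9N).\label{eq:W3}
\end{align}
For \eqref{eq:W3}, note that the beam appearing in \eqref{eq:close} has envelope within $\delta$ of $1$ on this ball. It must therefore be the one removed in Lemma \ref{lem:sep}.

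\subsection{The energy}

Define
\[
U_0(x)=e^{ix_1}W_0(x),\qquad U_\pm(x)=e^{ie_\pm\cdot x}W_\pm(x).
\]

\begin{lemma}\label{lem:energy}
Each of $U_0,U_-,U_+$ has the form $\mathcal Eg$ with $\|g\|_{L^2(\varsigma)}^2\le CR/\log R$.
\end{lemma}

\begin{proof}
Fix a family, with direction $e$ and scales $\sigma_1,\dots,\sigma_q$. Let $\mu_j$ be the sum of the measures $\nu_j$ over the family. It has mass at most $6R/\sigma_j^2$. Put
\[
M_j(\eta)=\int e^{-i(\xi_{\sigma_j}(\eta)-e)\cdot x'}\mu_j(dx').
\]
By \eqref{eq:Psi},
\[
e^{ie\cdot x}\int\Psi_{\sigma_j}(x-x')\,\mu_j(dx')=\int\chi(\eta)M_j(\eta)e^{i\xi_{\sigma_j}(\eta)\cdot x}\,d\eta=\mathcal Eg_j(x).
\]
Here $g_j=\chi M_j\,d\eta/d\varsigma$ in the chart $\xi_{\sigma_j}$, and $d\eta/d\varsigma=4\pi\sigma_j^2(1-|\eta|^2/\sigma_j^2)^{1/2}\le4\pi\sigma_j^2$. Since $\chi^2\le\chi_0\chi$,
\[
\|g_j\|_{L^2(\varsigma)}^2\le4\pi\chi_0\sigma_j^2\int\chi|M_j|^2\,d\eta
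=4\pi\chi_0\sigma_j^2\iint\Psi_{\sigma_j}(x-x')\,\mu_j(dx')\,\mu_j(dx).
\]
For $x$ in the support of $\mu_j$, the inner integral is bounded by $C$, by Proposition \ref{prop:beam}(i) and Lemma \ref{lem:sep}. Hence $\|g_j\|^2_{L^2(\varsigma)}\le CR$.

The functions $g_j$ have disjoint supports, because $\Lambda\ge2>(1+\kappa)/(1-\kappa)$. So $g=q^{-1}\sum_jg_j$ satisfies $\|g\|_{L^2(\varsigma)}^2\le CR/q$. Finally, $q\ge c\log R$ for each of the three families.
\end{proof}

\subsection{Crests and bridges}

\begin{proof}[Proof of Proposition \ref{prop:ribbon}]
Let
\[
h=4\operatorname{Re}\big(U_0+\tfrac23U_--\tfrac23U_+\big).
\]
The bound on $\|h\|_\cH$ follows from Lemma \ref{lem:energy} and \eqref{eq:CMnorm}. We show that $h\ge1$ at two kinds of points.

\smallskip
\textbf{Crests.} Suppose that $x_1\in2\pi\Z$ and $x\in B(Q(r),8H)$ for some $r$. Then $e^{ie_+\cdot x}=e^{-ie_-\cdot x}$. By \eqref{eq:W1} and \eqref{eq:W2},
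\[
\tfrac14h(x)\ge\operatorname{Re}W_0-\tfrac23\big|W_--\overline{W_+}\big|\ge1-\delta-\tfrac23(1+6\delta)>\tfrac14 .
\]

\textbf{Bridges.} Suppose that $e_-\cdot x\in2\pi\Z$ and $x\in B(Q(r),9N)$ for some $r$. Then $e^{ie_+\cdot x}=e^{ix_1}$. By \eqref{eq:W2} and \eqref{eq:W3},
\[
\tfrac14h(x)\ge\tfrac23\operatorname{Re}W_--\big|W_0-\tfrac23W_+\big|\ge\tfrac13-\tfrac{11}3\delta>\tfrac14 .
\]

It remains to join these pieces. Write $G=(G_1,G_2,G_3)$ and $Q=(Q_1,Q_2,Q_3)$. By \eqref{eq:gamma}, $G'=e_1+o(1)$ and $|G(r)-re_1|\le6R^{2/5}$. So $G_1$ is an increasing bijection of $\R$, and $Z=G_3\circ G_1^{-1}$ is $1$-Lipschitz. For each integer $k$ with $2\pi k\in[R/4,3R/4]$, let $r_k=G_1^{-1}(2\pi k)\in[0,R)$. Then
\[
Q(r_k)=\big(2\pi k,\ Q_2(r_k),\ Z(2\pi k)\big),\qquad|Q(r_{k+1})-Q(r_k)|\le2H .
\]
Choose $y_k$ such that $|y_k-Q_2(r_k)|\le4$ and $\pi k-\frac{\sqrt3}2y_k\in2\pi\Z$. Let $P$ be the concatenation, over consecutive values of $k$, of the segments
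\[
(2\pi k,\ y_k)\ \longrightarrow\ \big(2\pi(k+1),\ y_k-2\sqrt3\,\pi\big)\ \longrightarrow\ \big(2\pi(k+1),\ y_{k+1}\big).
\]
The first segment is parallel to $e_-$. The points of the image of $\Theta$ above it satisfy $e_-\cdot x\in2\pi\Z$ and lie within $2N$ of $Q(r_k)$, so they are bridge points. The points above the second segment satisfy $x_1=2\pi(k+1)$ and lie within $3H$ of $Q(r_k)$, so they are crest points. Thus $h\circ\Theta\ge1$.

Finally, $P_1(1)-P_1(0)\ge R/2-4\pi\ge R/3$. On the image of $\Theta$ we have $R/4\le x_1\le3R/4$ and $|x_2|+|x_3|=o(R)$, so the image lies in $B(0,R)$.
\end{proof}

\section{Estimation of crossing probabilities}\label{sec:cross}

We begin with a decoupling inequality for many sets.

\begin{lemma}\label{lem:decouple}
Let $D_1,\dots,D_n\subset\R^3$ be compact, and let $k_{ij}=\sup\{|K(x-y)|:x\in D_i,\,y\in D_j\}$. Let $F_i:C(D_i)\to\R$ be bounded and $b$-Lipschitz for the supremum norm. Then
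\[
\E\exp\Big(\sum_iF_i(X)\Big)\le\exp\Big(\frac{b^2}2\sum_{i\ne j}k_{ij}\Big)\prod_i\E e^{F_i(X)} .
\]
\end{lemma}

\begin{proof}
On $D_i$, approximate $X$ uniformly by $\sum_\alpha X(x_{i\alpha})\rho_{i\alpha}$, where $(\rho_{i\alpha})_\alpha$ is a fine finite partition of unity and $x_{i\alpha}\in D_i$. By bounded convergence and mollification, we may assume that $F_i$ is a smooth function of the vector $Y_i=(X(x_{i\alpha}))_\alpha$, with bounded derivatives and $\sum_\alpha|\partial_\alpha F_i|\le b$.

Let $Y'_1,\dots,Y'_n$ be independent of each other and of $X$, with $Y_i'$ distributed as $Y_i$. Put $F=\sum_iF_i$ and
\[
f(s)=\E\exp F\big(\sqrt s\,Y+\sqrt{1-s}\,Y'\big),\qquad0\le s\le1.
\]
The covariance matrices of $Y$ and $Y'$ have the same diagonal blocks. Gaussian integration by parts therefore gives
\[
f'(s)=\frac12\sum_{i\ne j}\sum_{\alpha,\alpha'}K(x_{i\alpha}-x_{j\alpha'})\,\E\big\{\partial_\alpha F_i\,\partial_{\alpha'}F_j\,e^F\big\}\le\frac{b^2}2\sum_{i\ne j}k_{ij}\,f(s).
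\]
Integrating over $[0,1]$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:step}
There is an absolute constant $C_1>0$ with the following property. Let $n\ge2$ be an integer, let $L,\ep>0$, and suppose that
\[
C_1\log n\le\lambda\le\frac{\ep^2L}{4(1+\log n)},\qquad p_u(L)\le e^{-\lambda}.
\]
Then $p_{u+\ep}(5nL)\le e^{-\lambda n/2}$.
\end{lemma}

\begin{proof}
For $1\le i\le n$, cover the sphere $\partial B(0,(5n+5i-3)L)$ by at most $Cn^2$ balls of radius $L$ centered on it. A path from $B(0,5nL)$ to $\partial B(0,10nL)$ meets, for each $i$, one such ball $B(z_i,L)$, and later reaches $\partial B(z_i,2L)$.

Fix $z_1,\dots,z_n$, and let $D_i$ be the closure of $B(z_i,2L)$. Then $\dist(D_i,D_j)\ge|i-j|L$. Since $|K(x)|\le1/|x|$,
\[
\sum_{i\ne j}k_{ij}\le\frac{2n(1+\log n)}{L}.
\]
Let $T_i$ be the supremum, over paths in $D_i$ from $B(z_i,L)$ to $\partial D_i$, of the minimum of $X$ along the path. This is a $1$-Lipschitz function of $X|_{D_i}$. Put
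\[
F_i=\lambda\min\{1,(T_i-u)_+/\ep\}.
\]
Then $\E e^{F_i}\le1+e^\lambda p_u(L)\le2$. Markov's inequality and Lemma \ref{lem:decouple}, with $b=\lambda/\ep$, give
\[
\P\{T_i>u+\ep\text{ for all }i\}\le2^n\exp\Big(-\lambda n+\frac{\lambda^2n(1+\log n)}{\ep^2L}\Big)\le2^ne^{-3\lambda n/4}.
\]
Summing over the choices of the $z_i$, we obtain $p_{u+\ep}(5nL)\le(2Cn^2)^ne^{-3\lambda n/4}$. This is at most $e^{-\lambda n/2}$ if $C_1$ is large enough.
\end{proof}

Iterating this lemma with a fixed $n$ gives a preliminary bound.

\begin{proposition}\label{prop:apriori}
We have $u_*<\infty$. For every $u>u_*$ there are $L_0,c_u>0$ such that
\[
p_u(L_k)\le\exp(-c_uL_k^{2/3})\qquad\text{for }L_k=1000^kL_0,\ k\ge0 .
\]
\end{proposition}

\begin{proof}
Put $\lambda_k=100^kC_1\log200$. Suppose that $v\ge0$, $\ep>0$ and $L_0$ satisfy
\begin{equation}\label{eq:seed}
L_0\ge112\lambda_0/\ep^2,\qquad p_v(L_0)\le e^{-\lambda_0}.
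\end{equation}
Let $\ep_k=2^{-k-1}\ep$. Since $1+\log200\le7$,
\[
\frac{\ep_k^2L_k}{4(1+\log200)}\ge\frac{250^k\ep^2L_0}{112}\ge\lambda_k .
\]
We may thus apply Lemma \ref{lem:step} successively with $n=200$ and parameters $(L_k,\ep_k,\lambda_k)$. As $\sum_k\ep_k=\ep$, this gives
\[
p_{v+\ep}(L_k)\le e^{-\lambda_k}=\exp\big(-\lambda_0(L_k/L_0)^{2/3}\big),\qquad k\ge0 .
\]
With $\ep=1$ and $L_0=112\lambda_0$, condition \eqref{eq:seed} holds for large $v$, because $X$ is bounded on compact sets. Hence $u_*<\infty$. If $u>u_*$, take $\ep=(u-u_*)/2$ and $v=u-\ep$. Then \eqref{eq:seed} holds for some $L_0$, by the definition of $u_*$.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The finiteness of $u_*$ is part of Proposition \ref{prop:apriori}.

\smallskip
\textbf{Proof of \eqref{eq:upper}.} Let $u>u_*$ and $\ep=(u-u_*)/2$. Apply Proposition \ref{prop:apriori} at the level $u-\ep$. For large $R$, choose $L=L_k$ with
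\[
(\log R)^{5/2}\le L<1000(\log R)^{5/2},
\]
and set $n=\lfloor R/(10L)\rfloor$ and $\lambda=\ep^2L/(4\log R)$. Then $\lambda$ has order $(\log R)^{3/2}$, while $L^{2/3}$ has order $(\log R)^{5/3}$, and $1+\log n\le\log R$. So the hypotheses of Lemma \ref{lem:step} hold at the level $u-\ep$ when $R$ is large. We conclude that
\[
\theta_u(R)\le p_u(5nL)\le e^{-\lambda n/2}=\exp\Big\{-(1+o(1))\frac{(u-u_*)^2R}{320\log R}\Big\}.
\]

\textbf{Proof of \eqref{eq:lower}.} Let $u\ge0$ and fix $M>M'>u_*$. Given a large $r$, let $N$ be the least integer with $R=N^{64}\ge4r$. Then $R/r\to4$ as $r\to\infty$. Take $h$, $Z$ and $\Theta$ from Proposition \ref{prop:ribbon}.

Let $\mathcal G$ be the event that $\{X\circ\Theta>-M\}$ contains a path joining the sides $s=0$ and $s=1$ of the rectangle $[0,1]\times[-N,N]$. The relatively open sets $\{X\circ\Theta>-M\}$ and $\{X\circ\Theta<-M'\}$ cover the rectangle. If $\mathcal G$ fails, then by planar duality the second set contains a path joining the sides $v=-N$ and $v=N$. Its image under $\Theta$ is a path in $\{-X>M'\}\cap B(0,R)$ along which $x_3-Z(x_1)$ changes by $2N$. Since $Z$ is $1$-Lipschitz, the endpoints of that path are at distance at least $\sqrt2N\ge N+1$. Cover $B(0,R)$ by $CR^3$ unit balls. By stationarity, the symmetry of $X$ and \eqref{eq:upper},
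\[
\P(\mathcal G^c)\le CR^3\theta_{M'}(N)=CN^{192}\theta_{M'}(N)\to0 .
\]

Let $\mathcal B$ be the set of continuous functions that exceed $u$ along some path in $B(0,R)$ whose endpoints are at distance at least $r+1$. Put $\tilde h=(u+M)h$. On $\mathcal G$ we have $X+\tilde h\in\mathcal B$, because $h\circ\Theta\ge1$ and $R/3\ge r+1$. By the Cameron--Martin theorem, the law of $X+\tilde h$ has a density with respect to that of $X$, and the second moment of this density is $\exp(\|\tilde h\|_\cH^2)$. For large $r$, the Cauchy--Schwarz inequality gives
\[
\tfrac14\le\P\{X+\tilde h\in\mathcal B\}^2\le e^{\|\tilde h\|_\cH^2}\,\P\{X\in\mathcal B\}\le\exp\Big\{\frac{C(u+M)^2R}{\log R}\Big\}\,CR^3\,\theta_u(r).
\]
Taking logarithms, letting $r\to\infty$ and then $M\downarrow u_*$, we obtain \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cap}]
If $h\in\cH$ and $h\ge1$ on the support of a finite positive measure $\mu$, then the reproducing property and the Cauchy--Schwarz inequality give
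\begin{equation}\label{eq:dual}
\mu(\R^3)^2\le\|h\|_\cH^2\iint K(x-y)\,\mu(dx)\,\mu(dy).
\end{equation}
Let $\mu$ be length measure on a segment of length $R$. By Plancherel's theorem, the double integral equals
\[
\frac12\int_{-1}^1\Big|\int_0^Re^{ist}\,dt\Big|^2ds\le\pi R .
\]
This proves the first assertion.

Now consider any path whose endpoints are at distance $R$. For $1\le k\le\lfloor R\rfloor$, choose a point $x^{(k)}$ of the path at distance $k$ from its starting point, and let $\mu$ be the sum of the unit masses at these points. Since $|K(x^{(k)}-x^{(l)})|\le1/|k-l|$ for $k\ne l$, the double integral in \eqref{eq:dual} is at most $CR\log R$. Hence $\mathcal C(R)\ge cR/\log R$.

For the reverse bound, apply Proposition \ref{prop:ribbon} with the least $N$ such that $N^{64}\ge3R$. Stop the path $\Theta(\cdot,0)$ when it first reaches distance $R$ from its starting point. The resulting path has capacity at most $\|h\|_\cH^2\le CR/\log R$.
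\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:diam}]
Let $r=b\log R\log\log R$ with $b>0$, so that $r/\log r\sim b\log R$. By a union bound,
\[
\P\{D_u(R)>r+1\}\le CR^3\theta_u(r).
\]
By \eqref{eq:upper}, this tends to zero if $b$ is large enough.

For the lower bound, use \eqref{eq:lower} to choose $b$ so small that $\theta_{u+1}(r)\ge R^{-1/8}$ for large $R$. Place $n=\lfloor R^{1/4}\rfloor$ closed balls $D_i$ of radius $r$ in $B(0,R)$, at mutual distances at least $R^{3/4}/2$. Let $T_i$ be the supremum, over paths in $D_i$ from the concentric unit ball to $\partial D_i$, of the minimum of $X$ along the path. Apply Lemma \ref{lem:decouple} to $F_i=-\min\{1,(T_i-u)_+\}$. Since $F_i=-1$ with probability at least $R^{-1/8}$,
\[
\P\{T_i\le u\text{ for all }i\}\le\E e^{\sum_iF_i}\le\exp\big(n^2R^{-3/4}\big)\Big(1-\tfrac12R^{-1/8}\Big)^n\to0 .
\]
If $T_i>u$ for some $i$, then $D_u(R)\ge r-1$. This completes the proof.
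\end{proof}

\begin{remark}
Section \ref{sec:cross} uses only stationarity, continuity and the bound on $|K|$. Also, enlarging the spectral measure can only decrease Cameron--Martin norms. So Theorem \ref{thm:main} and Corollary \ref{cor:diam} hold, with constants depending on the field, for every continuous centered stationary Gaussian field on $\R^3$ whose covariance is $O(1/|x|)$ and whose spectral measure dominates a positive multiple of $\varsigma$. An example is the Bargmann--Fock field plus an arbitrarily small nonzero multiple of an independent monochromatic wave.
\end{remark}

\end{document}
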